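\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\biboptions{numbers,sort&compress}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cont}{\mathfrak c}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pol}{^{\triangleright}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
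\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{Optimal power-set embeddings into posets of compatible locally quasi-convex topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,\tau)$ be a non-precompact Hausdorff locally quasi-convex
abelian group, and let $\I(G)$ be the poset of locally quasi-convex
group topologies between the Bohr topology and $\tau$. Huang recently
embedded $\Pow(\cont)$ into $\I(G)$. We look for the largest power set
that can be embedded. Let $\lambda(G)$ be the number of topologies
obtained by joining the Bohr topology with the topology of uniform
convergence on one equicontinuous set of characters. Under the
generalized continuum hypothesis we prove, for every such $G$, that
$\I(G)$ and $\Pow(\lambda(G))$ order-embed into each other; hence
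$|\I(G)|=\width\I(G)=2^{\lambda(G)}$. We prove the same in ZFC for
nuclear groups, Schwartz groups, locally separable groups and weakly
compactly generated Banach spaces. For arbitrary groups we obtain, in
ZFC, embeddings whose size grows with the covering numbers of $G$.
Finally, the product of $\Z$ with a group having a unique compatible
topology can have arbitrarily many compatible topologies. This answers
the remaining case of Question 6.4 of Au{\ss}enhofer and Dikranjan
in the negative.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

A Hausdorff locally quasi-convex abelian group $(G,\tau)$ usually
carries many locally quasi-convex group topologies with the same group
$\widehat G$ of continuous characters. They form the poset $\C(G)$ of
compatible topologies, whose bottom is the Bohr topology
$\sigma=\sigma(G,\widehat G)$. Our main object is the interval
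\[
  \I(G)=\{\nu\in\C(G):\nu\le\tau\}.
\]
One calls $G$ a Mackey group if $\I(G)=\C(G)$. Locally compact abelian
groups and complete metrizable locally quasi-convex groups have this
property \cite{CMT99}. We write $\Pow(X)$ for the power set of $X$
ordered by inclusion, $\width P$ for the supremum of the sizes of the
antichains in a poset $P$, and $\cont$ for $2^{\aleph_0}$.

For a discrete group $D$ of infinite rank, Au{\ss}enhofer, Dikranjan,
and Mart\'in-Peinador \cite{ADMP15} proved that $\C(D)$ and the poset of
filters on $D$ embed into each other. Au{\ss}enhofer and Dikranjan
\cite{AD20} reduced the locally compact case to the discrete one, and
asked what happens for products, for nuclear groups and for complete
metrizable groups. The closest earlier result to ours is the following
theorem of Huang.

\begin{theorem}[\cite{Huang}]\label{thm:huang}
If $G$ is a non-precompact Hausdorff locally quasi-convex abelian group,
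then $\Pow(\cont)$ order-embeds into $\I(G)$.
\end{theorem}

In \cite{Huang} this leads to the cardinality and width of $\C(G)$ for
locally compact groups and for separable complete metrizable groups.
The bound in Theorem~\ref{thm:huang}, however, does not depend on $G$.
Our first theorem gives bounds that do. For an infinite cardinal
$\kappa$, let $\log\kappa$ be the least infinite cardinal $\rho$ with
$2^\rho\ge\kappa$. The polar of a set $U\subseteq G$ is denoted by $U\pol$.

\begin{maintheorem}\label{main:embedding}
Let $U$ be a zero-neighborhood in a Hausdorff locally quasi-convex
abelian group $G$.
\begin{enumerate}
\item[(a)] If $\kappa$ is infinite and $G$ is not covered by fewer than
$\kappa$ translates of $U$, then $\Pow(2^{\log\kappa})$, and hence
$\Pow(\kappa)$, order-embeds into $\I(G)$.
\item[(b)] If $|U\pol|>2^{\cont}$, then $\Pow(|U\pol|)$ order-embeds
into $\I(G)$.
\end{enumerate}
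\end{maintheorem}

The case $\kappa=\aleph_0$ of (a) is Theorem~\ref{thm:huang}, which we
use and do not reprove. The logarithm cannot be removed in ZFC
(Proposition~\ref{prop:kunen}).

To state the optimal result, let $\tau_S$ denote the topology of uniform
convergence on a set $S\subseteq\widehat G$, and put
\[
  \lambda(G)=\bigl|\{\sigma\vee\tau_S:
     S\subseteq\widehat G\text{ is equicontinuous}\}\bigr|.
\]

\begin{maintheorem}\label{main:exact}
Let $G$ be a non-precompact Hausdorff locally quasi-convex abelian
group. Assume at least one of the following:
\begin{enumerate}
\item[(a)] the generalized continuum hypothesis (GCH) holds;
\item[(b)] $G$ is a Schwartz group or has an $\omega$-narrow open subgroup;
\item[(c)] $G$ is a real Banach space with a biorthogonal system whose
cardinality is the density of $G$.
\end{enumerate}
Then $\I(G)$ and $\Pow(\lambda(G))$ order-embed into each other.
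Consequently, $\Pow(\mu)$ order-embeds into $\I(G)$ if and only if
$\mu\le\lambda(G)$, and
\[
  |\I(G)|=\width\I(G)=2^{\lambda(G)}.
\]
\end{maintheorem}

Case (b) includes all nuclear groups and all locally separable groups.
Case (c) includes all infinite-dimensional weakly compactly generated
spaces. In these two cases Corollary~\ref{cor:formula} computes
$\lambda(G)$. For Mackey groups the theorem describes the whole of
$\C(G)$. The next theorem shows that, for other groups, $\C(G)$ need not
resemble any power set, even in the nuclear case.

\begin{maintheorem}\label{main:product}
Let $\kappa$ be infinite, let $E=\bigoplus_{\kappa}\Z(2)$ carry the
topology induced by $\Z(2)^\kappa$, and let $\Z$ be discrete. Then
$|\C(E)|=1$, whereas
\[
  \kappa\le\width\C(E\times\Z)\le|\C(E\times\Z)|\le\kappa^{\cont}.
\]
The poset $\C(E\times\Z)$ has no greatest element and contains no copy
of $\Pow(\cont^+)$.
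\end{maintheorem}

The use of topologies of uniform convergence, and the coding of a power
set by families of sets of characters, come from
\cite{ADMP15,AD20,Huang}. We add three constructions of such families.
The first is a transfinite counterpart of the matrix of characters and
points in \cite{Huang}; it is close in spirit to the construction of
almost biorthogonal systems in \cite{GJMMP}. The second combines a
modular law with Hajnal's free set theorem \cite{Hajnal}. The third
exploits an equicontinuous sequence without convergent subsequences.

The first two constructions and Theorem~\ref{main:embedding} occupy
Section~\ref{sec:embedding}. The third is in Section~\ref{sec:exact},
where Theorem~\ref{main:exact} is proved.
Section~\ref{sec:questions} returns to the questions of \cite{AD20},
and Section~\ref{sec:counterexamples} contains the examples, including
Theorem~\ref{main:product}. We have not been able to decide whether the
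conclusion of Theorem~\ref{main:exact} holds in ZFC for all
non-precompact groups. Every assumption beyond ZFC is stated where it
is used.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $(G,\tau)$ is a Hausdorff locally quasi-convex abelian group
and $\N=\{1,2,\dots\}$. On $\T=\R/\Z$ we use the distance $\norm{t}$ from
$t$ to zero, and we put $\T_+=\{t:\norm t\le1/4\}$. For $U\subseteq G$,
$S\subseteq\Hom(G,\T)$ and $k\in\N$, let
\begin{gather*}
  U\pol=\{f\in\widehat G:f(U)\subseteq\T_+\},\qquad
  q_S(x)=\sup_{f\in S}\norm{f(x)},\\
  V(S,k)=\{x\in G:q_S(x)\le1/(4k)\},
\end{gather*}
with $q_\varnothing=0$. Local quasi-convexity means that the
zero-neighborhoods $U$ with $U=V(U\pol,1)$ form a base. The sets
$V(S,k)$ form a base at zero for $\tau_S$, which need not be Hausdorff.
We put $\sigma_S=\sigma\vee\tau_S$ and write $\Gamma(S)$ for the group of
all $\tau_S$-continuous homomorphisms $G\to\T$.

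The next facts are standard; see \cite[Section 2]{Huang}. We have
$t,2t,\dots,kt\in\T_+$ if and only if $\norm t\le1/(4k)$. Hence, for
every group topology $\nu$ on $G$, Hausdorff or not,
\begin{equation}\label{eq:one-nbhd}
  \tau_S\le\nu\quad\Longleftrightarrow\quad
  V(S,1)\text{ is a $\nu$-zero-neighborhood},
\end{equation}
and both conditions say that $S$ is $\nu$-equicontinuous. Without a
prefix, equicontinuity refers to $\tau$. The closure $\overline S$ of $S$
in $\T^G$ is a compact set of homomorphisms with $q_{\overline S}=q_S$.
If $S$ is equicontinuous, then so are $\overline S$ and $S-S$, and
$\Gamma(S)=\bigcup_kV(S,k)\pol$. Any join $\sigma\vee\bigvee_i\tau_{S_i}$
with $S_i\subseteq\widehat G$ is Hausdorff and locally quasi-convex. It
belongs to $\I(G)$ if every $S_i$ is equicontinuous.

\subsection{Comparison of pseudonorms}

A \emph{pseudonorm} is a symmetric subadditive function
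$p:G\to[0,\infty)$ with $p(0)=0$. A sequence $(x_n)$ is \emph{$p$-null}
if $p(x_n)\to0$, and \emph{$p$-separated} if
$\inf_{n\ne m}p(x_n-x_m)>0$. The symbol $\le$ between pseudonorms is
pointwise. We use the pseudonorms
\[
  p\vee q=\max\{p,q\},\qquad
  (p\wedge q)(x)=\inf\{p(y)+q(z):x=y+z\}.
\]
Note that $p\wedge q\le p$ and $p\wedge q\le q$.

\begin{lemma}\label{lem:preorder}
For pseudonorms $p$ and $q$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every $q$-Cauchy sequence has a $p$-Cauchy subsequence.
\item[(b)] Every $q$-null sequence has a $p$-Cauchy subsequence.
\item[(c)] No $q$-null sequence is $p$-separated.
\item[(d)] For every $\varepsilon>0$ there is $\delta>0$ such that
finitely many translates of $\{p\le\varepsilon\}$ cover $\{q\le\delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). If (d) fails for
$\varepsilon$, choose recursively $x_n$ with $q(x_n)\le1/n$ and
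$p(x_n-x_m)>\varepsilon$ for $m<n$; then (c) fails. Under (d), the range
of a $q$-Cauchy sequence is totally bounded for $p$, which gives (a).
\end{proof}

We write $p\preceq q$ when these conditions hold. By (a), this relation
is transitive. The lattice of group topologies on an abelian group is
known to be modular \cite{Lamper}, and the usual proof adapts to
$\preceq$.

\begin{lemma}\label{lem:modular}
If $p\preceq q\vee r$, then $p\preceq\bigl(q\wedge(p\vee r)\bigr)\vee r$.
\end{lemma}

\begin{proof}
Let $(x_n)$ be null for the right-hand side. Write $x_n=y_n+z_n$, where
$(y_n)$ is $q$-null and $(z_n)$ is $(p\vee r)$-null. Then $(y_n)$ is also
$r$-null, so it has a $p$-Cauchy subsequence. Since $p(z_n)\to0$, the
corresponding subsequence of $(x_n)$ is $p$-Cauchy.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $S,T\subseteq\widehat G$.
\begin{enumerate}
\item[(a)] If finitely many translates of $V(S,4)$ cover $V(T,k)$, there
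is a finite $F\subseteq S$ such that $S\subseteq F+V(T,k)\pol$ and
$\tau_S\le\tau_{T\cup F}$.
\item[(b)] We have $\sigma_S\le\sigma_T$ if and only if $q_S\preceq q_T$.
In that case (a) applies for some $k$. In particular, $S$ meets only
finitely many cosets of $\Gamma(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $V(T,k)\subseteq\bigcup_{i=1}^r(x_i+V(S,4))$. Since $\T^r$ is
totally bounded, there is a finite $F\subseteq S$ such that every $f\in S$
admits $g\in F$ with $\norm{(f-g)(x_i)}\le1/16$ for all $i$. Then
$\norm{(f-g)(x)}\le3/16$ for $x\in V(T,k)$. This gives $f-g\in V(T,k)\pol$
and $V(T,k)\cap V(F,4)\subseteq V(S,1)$. Now use \eqref{eq:one-nbhd}.

(b) If $q_S\preceq q_T$, then (a) applies by Lemma~\ref{lem:preorder}(d),
and $\sigma_S\le\sigma_T$ follows. Conversely, if $\sigma_S\le\sigma_T$,
then \eqref{eq:one-nbhd} gives $\tau_S\le\tau_{T\cup F}$ for a finite
$F\subseteq\widehat G$. Every $q_T$-null sequence has a $q_F$-Cauchy
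subsequence, and that subsequence is $q_S$-Cauchy.
\end{proof}

We abbreviate $q_S\preceq q_T$ to $S\preceq T$, and call $S$ and $T$
\emph{equivalent} if $\sigma_S=\sigma_T$. A \emph{class} is an equivalence
class of equicontinuous sets. Thus $\lambda(G)$ is the number of classes.

\begin{lemma}\label{lem:finite-join}
If $S,F\subseteq\widehat G$ and $F$ is finite, then
$\Gamma(S\cup F)=\Gamma(S)+\langle F\rangle$. Hence the character group
of $(G,\sigma_S)$ is $\Gamma(S)+\widehat G$.
\end{lemma}

\begin{proof}
Given $\chi\in\Gamma(S\cup F)$, define $\pi:G\to\T^F\times\T$ by
$\pi(x)=((f(x))_{f\in F},\chi(x))$. The set
$C=\bigcap_k\overline{\pi(V(S,k))}$ is a compact subgroup. By the
continuity of $\chi$, it meets $\{0\}\times\T$ only in zero. It is
therefore the graph of a continuous character of a closed subgroup of
$\T^F$. Extending this character to $\T^F$, we obtain integers $n_f$ with
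$t=\sum_fn_fz_f$ for all $(z,t)\in C$. By compactness, every neighborhood
of $C$ contains some $\pi(V(S,k))$. Hence $\chi-\sum_fn_ff\in\Gamma(S)$.
The reverse inclusion is obvious. For the last assertion,
\eqref{eq:one-nbhd} shows that each $\sigma_S$-continuous character lies
in some $\Gamma(S\cup F)$.
\end{proof}

\subsection{Independent families}

A family $(S_i)_{i\in I}$ of equicontinuous sets is \emph{independent} if
$S_i\not\preceq\bigcup_{j\in A}S_j$ whenever $i\in I$ and
$A\subseteq I\setminus\{i\}$ is finite.

\begin{lemma}\label{lem:coding}
Let $\mu$ be an infinite cardinal.
\begin{enumerate}
\item[(a)] If there is an independent family of size $\mu$, then
$\Pow(\mu)$ order-embeds into $\I(G)$.
\item[(b)] The poset $\I(G)$ order-embeds into $\Pow(\lambda(G))$.
\item[(c)] If $\Pow(\mu)$ order-embeds into $\I(G)$, then
$\mu\le\lambda(G)$ and $\width\I(G)\ge2^\mu$.
\end{enumerate}
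\end{lemma}

\begin{proof}
(a) Let $(S_i)_{i<\mu}$ be independent, and put
$\nu_J=\sigma\vee\bigvee_{j\in J}\tau_{S_j}$ for $J\subseteq\mu$. If
$\tau_{S_i}\le\nu_J$, then $V(S_i,1)$ is a $\nu_A$-zero-neighborhood for a
finite $A\subseteq J$. By \eqref{eq:one-nbhd},
$S_i\preceq\bigcup_{j\in A}S_j$, so $i\in J$. Thus $\nu_J\le\nu_{J'}$ if
and only if $J\subseteq J'$.

(b) Each $\nu\in\I(G)$ is the join of the topologies $\sigma_{U\pol}$,
where $U$ runs over its zero-neighborhoods with $U=V(U\pol,1)$. Hence
\[
  \nu\longmapsto\{\sigma_S:S\text{ is equicontinuous and }\sigma_S\le\nu\}
\]
is an order embedding.

(c) By (b), $\Pow(\lambda(G))$ contains a strictly increasing sequence of
length $\mu$, so $\mu\le\lambda(G)$. The graphs of the functions
$\mu\to\{0,1\}$ form an antichain of size $2^\mu$ in
$\Pow(\mu\times\{0,1\})\cong\Pow(\mu)$.
\end{proof}

\subsection{Two cardinal invariants}

For an equicontinuous set $S$, define
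\begin{align*}
  w(S)&=\aleph_0+\min\{|Y|:Y\subseteq G\text{ is $q_S$-dense}\},\\
  d(S)&=\aleph_0+\min\{|D|:D\subseteq S,\ S\preceq D\}.
\end{align*}
We call $w(S)$ the \emph{weight} of $S$.

\begin{lemma}\label{lem:invariants}
Let $S$ and $T$ be equicontinuous.
\begin{enumerate}
\item[(a)] We have $d(S)\le w(S)\le2^{d(S)}$ and
$w(S\cup T)\le\max\{w(S),w(T)\}$. If $S$ is the range of a pointwise
convergent sequence, then $w(S)=\aleph_0$.
\item[(b)] There are at most $2^{w(S)}$ elements of $\Gamma(S)$, at most
$2^{w(S)}$ pseudonorms $p\le2q_S$, and at most $2^{w(S)}$ classes of sets
$R\preceq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each point $y$ of a $q_S$-dense set of least size, choose
countably many members of $S$ realizing the supremum $q_S(y)$. The
resulting set $D$ has $q_D=q_S$ by continuity, so $d(S)\le w(S)$. By
Lemma~\ref{lem:comparison}, $\tau_S=\tau_{D'}$ for some $D'\subseteq S$
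with $|D'|\le d(S)$. Evaluation maps $(G,q_{D'})$ isometrically into
$\T^{D'}$ with the uniform metric, so $w(S)\le2^{d(S)}$. The other
assertions hold because density does not increase on passing to a
subspace of a pseudometric space. Indeed, $(G,q_{S\cup T})$ embeds into
$(G,q_S)\times(G,q_T)$, and the convergent sequences in $\T$ form a
separable space in the uniform metric.

(b) The characters and pseudonorms in question are $q_S$-continuous, so
they are determined on a dense set. If $R\preceq S$, then
Lemma~\ref{lem:modular} with $r=0$ gives
$q_R\preceq q_S\wedge q_R\le q_R$. The class of $R$ is thus determined by
the pseudonorm $q_S\wedge q_R\le q_S$.
\end{proof}

\section{The order embeddings}\label{sec:embedding}

\subsection{Independent families below one set}

\begin{proposition}\label{prop:matrix}
Let $S$ be equicontinuous with $\kappa=d(S)$ uncountable, and let
$Y\subseteq G$ satisfy $|Y|<\kappa$. There is an independent family of
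size $2^\kappa$ each of whose members $R$ vanishes on $Y$ and satisfies
$q_R\le2q_S$.
\end{proposition}

\begin{proof}
By recursion on $\xi<\kappa$ we choose a set $D_\xi\subseteq S$ of size at
most $|Y|+|\xi|+\aleph_0$, a sequence $(x^\xi_n)_n$ in $G$, and a
countable set $C_\xi\subseteq S$. At step $\xi$, put
\[
  Y_\xi=Y\cup\{x^\eta_n:\eta<\xi,\ n\in\N\}.
\]
The space $\T^{Y_\xi}$ has a base of size at most $|Y|+|\xi|+\aleph_0$. We
can therefore choose $D_\xi\supseteq\bigcup_{\eta<\xi}(D_\eta\cup C_\eta)$
of the required size so that $\{f|_{Y_\xi}:f\in D_\xi\}$ is pointwise dense
in $\{f|_{Y_\xi}:f\in S\}$. As $|D_\xi|<d(S)$, we have
$S\not\preceq D_\xi$. Let $(x^\xi_n)_n$ be $q_{D_\xi}$-null and
$q_S$-separated, and choose a countable $C_\xi\subseteq S$ for which it is
$q_{C_\xi}$-separated.

By compactness, each $f\in C_\xi$ agrees on $Y_\xi$ with some
$f'\in\overline{D_\xi}$. Put $P_\xi=\{f-f':f\in C_\xi\}$. Then $P_\xi$
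vanishes on $Y_\xi$, and
\[
  q_{P_\xi}\le q_{C_\xi}+q_{D_\xi}\le2q_S,\qquad
  q_{C_\xi}\le q_{P_\xi}+q_{D_\xi}.
\]
By the last inequality, $(x^\xi_n)_n$ has no $q_{P_\xi}$-Cauchy
subsequence. If $\eta>\xi$, then $P_\eta$ vanishes on this sequence. If
$\eta<\xi$, then $q_{P_\eta}\le2q_{D_\xi}$. Hence
$\sup_{\eta\ne\xi}q_{P_\eta}(x_n^\xi)\to0$. It follows that the sets
$R_A=\bigcup_{\xi\in A}P_\xi$, $A\subseteq\kappa$, satisfy
\[
  R_A\preceq R_B\quad\Longleftrightarrow\quad A\subseteq B.
\]
By a theorem of Hausdorff \cite[Lemma 7.7]{Jech}, there are $2^\kappa$
subsets $A$ of $\kappa$ none of which is covered by finitely many of the
others. The corresponding sets $R_A$ form the required family.
\end{proof}

\begin{corollary}\label{cor:density}
If $G$ is non-precompact and $S$ is equicontinuous, then
$\Pow(2^{d(S)})$ order-embeds into $\I(G)$.
\end{corollary}

\begin{proof}
If $d(S)=\aleph_0$, use Theorem~\ref{thm:huang}. Otherwise use
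Proposition~\ref{prop:matrix} and Lemma~\ref{lem:coding}(a).
\end{proof}

\subsection{Independent families from many classes}

We use Hajnal's free set theorem \cite{Hajnal} in the following form. Let
$\theta$ be infinite, let $\lambda>\theta^+$, and let
$C_\alpha\subseteq\lambda$ have size at most $\theta$ for each
$\alpha<\lambda$. Then there is $M\subseteq\lambda$ of size $\lambda$ such
that $\beta\notin C_\alpha$ for all distinct $\alpha,\beta\in M$.

\begin{proposition}\label{prop:free}
Let $\theta<\lambda$ be infinite cardinals. Every family of $\lambda$
pairwise inequivalent equicontinuous sets $S$ with $2^{w(S)}\le\theta$ has
an independent subfamily of size $\lambda$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:invariants}, at most $\theta$ classes lie below any
finite union of members of the family. We can thus choose members
$S_\alpha$, $\alpha<\lambda$, recursively so that
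\begin{equation}\label{eq:left}
  p_\alpha\not\preceq p_A\qquad\text{for all finite }A\subseteq\alpha,
\end{equation}
where $p_\alpha=q_{S_\alpha}$, $p_A=\max_{\gamma\in A}p_\gamma$, and an
empty maximum is zero. Say that $Z\subseteq\alpha$ \emph{supports}
$\alpha$ if, for every finite $A\subseteq\alpha$, there is a finite
$A'\subseteq Z$ with $p_\alpha\wedge p_A\le p_{A'}$. The set $\alpha$
itself supports $\alpha$. As there are at most $\theta$ distinct
pseudonorms $p_\alpha\wedge p_A$, some set of size at most $\theta$
supports $\alpha$ as well. Call $C\subseteq\lambda$ \emph{saturated} if
each of its elements is supported by a subset of $C$. We claim that
\begin{equation}\label{eq:saturated}
  p_\beta\not\preceq p_A\quad\text{if $C$ is saturated, $\beta\notin C$,
  and $A\subseteq C$ is finite}.
\end{equation}
Fix $C$ and $\beta$. By \eqref{eq:left}, any counterexample $A$ has an
element greater than $\beta$. Choose one with $\alpha=\max A$ least, and
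put $A_0=A\setminus\{\alpha\}$. Lemma~\ref{lem:modular} and saturation give
\[
  p_\beta\preceq(p_\alpha\wedge p_{A_0\cup\{\beta\}})\vee p_{A_0}
  \le p_{A'\cup A_0}
\]
for a finite $A'\subseteq C\cap\alpha$. Then $A'\cup A_0$ is a
counterexample contained in $\alpha$, which is impossible. This proves
\eqref{eq:saturated}.

Suppose first that $\lambda>\theta^+$. Adding supports in $\omega$ steps,
we place each $\alpha$ in a saturated set $C_\alpha$ of size at most
$\theta$. Take $M$ from Hajnal's theorem. For $\beta\in M$, the set
$\bigcup_{\alpha\in M\setminus\{\beta\}}C_\alpha$ is saturated, contains
$M\setminus\{\beta\}$, and omits $\beta$. By \eqref{eq:saturated},
$(S_\alpha)_{\alpha\in M}$ is independent.

Now let $\lambda=\theta^+$. At most $\theta$ different weights occur, so
we may assume from the outset that all the sets have the same weight
$\rho$. If $2^\rho<\theta$, the first case applies with $2^\rho$ in place
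of $\theta$. Assume therefore that $\theta=2^\rho$, and put
\[
  m_\alpha=\sup\{p_\alpha\wedge p_A:A\subseteq\alpha\text{ finite}\}
  \le p_\alpha.
\]
A pseudonorm below $p_\alpha$ is determined by its values on a fixed set
of size at most $\rho$. Hence $\rho$ of the sets $A$ suffice to give this
supremum. When $\cf\alpha=\rho^+$, they all lie in some ordinal
$\delta<\alpha$. By Fodor's lemma \cite[Theorem 8.7]{Jech}, a single
$\delta$ serves for $\lambda$ many $\alpha$. At most $\theta$ pseudonorms
are bounded by some $p_A$ with $A\subseteq\delta$ finite. These $m_\alpha$
therefore take at most $\theta^\rho=\theta$ values, and $m_\alpha$ is
constant on a set $M$ of size $\lambda$.

Let $\gamma=\min M$. For $\alpha\in M\setminus\{\gamma\}$ we have
$m_\alpha=m_\gamma\le p_\gamma$, so $\{\gamma\}$ supports $\alpha$. Thus
$(\gamma+1)\cup(M\setminus\{\beta\})$ is saturated for each
$\beta\in M\setminus\{\gamma\}$. By \eqref{eq:saturated},
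$(S_\alpha)_{\alpha\in M\setminus\{\gamma\}}$ is independent.
\end{proof}

The next lemma supplies many classes of small weight. Its first
hypothesis always holds for $\rho=\cont$, since countable sets have weight
at most $\cont$.

\begin{lemma}\label{lem:counting}
Let $\rho$ be infinite and $\mu\ge2^\rho$. Suppose that every infinite
equicontinuous set has an infinite subset of weight at most $\rho$, and
that the sets of weight at most $\rho$ represent at most $\mu$ classes.
Then every equicontinuous set has size at most $\mu$. If, in addition,
$d(S)\le\kappa$ for all equicontinuous $S$, then $\lambda(G)\le\mu^\kappa$.
\end{lemma}

\begin{proof}
Choose a set $T$ of weight at most $\rho$ in each of these classes. The
groups $\Gamma(T)$ generate a group $\Gamma_0$ of size at most $\mu$. If an
equicontinuous set $S$ met infinitely many cosets of $\Gamma_0$, it would
have an infinite subset of weight at most $\rho$ whose elements lie in
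distinct cosets. This subset would be equivalent to one of the sets $T$,
contrary to Lemma~\ref{lem:comparison}(b). Hence $S\subseteq F+\Gamma_0$
for a finite $F\subseteq\widehat G$, and $|S|\le\mu$.

Subtracting a suitable element of $F$ from each member of $S$ gives a set
$S'\subseteq\Gamma_0$ with $|q_S-q_{S'}|\le q_F$. It is equicontinuous and
equivalent to $S$. If $d(S')\le\kappa$, then $S$ is equivalent to a subset
of $\Gamma_0$ of size at most $\kappa$. There are at most $\mu^\kappa$ such
subsets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:embedding}]
(a) The hypothesis implies that $G$ is non-precompact. After shrinking
$U$, we may assume that $U=V(S,1)$ with $S=U\pol$. The translates of $U$
by the points of a $q_S$-dense set cover $G$, so
$\kappa\le w(S)\le2^{d(S)}$. Thus $\log\kappa\le d(S)$, and
Corollary~\ref{cor:density} applies.

(b) By Lemma~\ref{lem:counting} with $\rho=\cont$, the sets of weight at
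most $\cont$ represent at least $|U\pol|$ classes. Apply
Proposition~\ref{prop:free} with $\theta=2^{\cont}$, and then
Lemma~\ref{lem:coding}(a).
\end{proof}

\section{Exact cardinalities}\label{sec:exact}

By Lemma~\ref{lem:coding}, Theorem~\ref{main:exact} follows once
$\Pow(\lambda(G))$ is embedded into $\I(G)$. Put
\[
  \theta(G)=\sup\{2^{w(S)}:S\subseteq\widehat G\text{ is equicontinuous}\}.
\]
Proposition~\ref{prop:free} gives the embedding whenever
$\lambda(G)>\theta(G)$.

\subsection{Tame groups}

\begin{definition}
The group $G$ is \emph{tame} if for every equicontinuous $S$ there is an
equicontinuous $T$ with $w(S)\le d(T)$.
\end{definition}

\begin{theorem}\label{thm:tame}
If $G$ is tame and non-precompact, then $\theta(G)\le\lambda(G)$ and
$\Pow(\lambda(G))$ order-embeds into $\I(G)$.
\end{theorem}

\begin{proof}
Write $\theta=\theta(G)$. In view of Lemma~\ref{lem:coding}(c) and
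Proposition~\ref{prop:free}, it suffices to embed $\Pow(\theta)$. Tameness
gives $\theta=\sup_S2^{d(S)}$. If this supremum is attained, we are done
by Corollary~\ref{cor:density}. Otherwise $2^{w(S)}<\theta$ for all $S$,
and we fix cardinals $\theta_j<\theta$, $j<\cf\theta$, with supremum
$\theta$.

We construct equicontinuous sets $S_j$ of strictly increasing weights and
families $\mathcal R_j$ of size at least $\theta_j$. They will satisfy
$q_R\le2q_{S_j}$ for $R\in\mathcal R_j$, and the families constructed at
any stage will together be independent. Since independence concerns only
finite subfamilies, it is preserved at limit stages, and the construction
yields an independent family of size $\theta$.

At step $j$ we have $\sup_{i<j}2^{w(S_i)}<\theta$. Hence some
equicontinuous set has weight $\rho$ greater than all $w(S_i)$, $i<j$.
Then $|j|\le\rho$ and $2^\rho<\theta$. Choose $S_j$ with
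$2^{d(S_j)}>\max\{2^\rho,\theta_j\}$, so that $w(S_j)\ge d(S_j)>\rho$. For
finite $A\subseteq j$ put $p_A=\max_{i\in A}q_{S_i}$, and let $Y$ be a set
of size at most $\rho$ which is dense for every $p_A$. Let $\mathcal R$ be
the family given by Proposition~\ref{prop:matrix} for $S_j$ and $Y$.

At most $2^\rho$ pseudonorms $m$ satisfy $m\le2p_A$ for some $A$. For each
such $m$, if $m\le q_B$ for some finite union $B$ of members of
$\mathcal R$, fix one such union and discard the finitely many members
that form it. Let $\mathcal R_j$ consist of the remaining $2^{d(S_j)}$
members.

To check independence, let $R$ be an old or a new set, $T$ a finite union
of other old sets, and $B$ a finite union of other members of
$\mathcal R_j$. If $R$ is old, some $q_T$-null sequence has no
$q_R$-Cauchy subsequence. As $q_{R\cup T}\le2p_A$ for some $A$, we can
take this sequence in $Y$. It is then annihilated by $B$, so
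$R\not\preceq T\cup B$. If $R\in\mathcal R_j$ and $R\preceq T\cup B$, then
Lemma~\ref{lem:modular} gives $q_R\preceq m\vee q_B$, where
$m=q_T\wedge q_{R\cup B}$. Here $m\le q_T\le2p_A$ for some $A$, and
$m\le q_{R\cup B}$. Hence $m\le q_{B'}$ for a finite union $B'$ of
discarded sets. This gives $R\preceq B'\cup B$, contrary to the
independence of $\mathcal R$.
\end{proof}

A group is \emph{$\omega$-narrow} if it is covered by countably many
translates of each zero-neighborhood. It is a \emph{Schwartz group} if for
each zero-neighborhood $U$ there are a zero-neighborhood $W$ and finite
sets $F_k$ with
\[
  W\subseteq F_k+\{x:x,2x,\dots,kx\in U\}\qquad(k\in\N).
\]
Every nuclear group is a Schwartz group \cite{ACDT07}.

\begin{proposition}\label{prop:tame-classes}
The groups in parts (b) and (c) of Theorem~\ref{main:exact} are tame.
\end{proposition}

\begin{proof}
Let $\kappa$ be uncountable, and suppose that an equicontinuous set
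$T=\{f_\xi:\xi<\kappa\}$ and points $x_\xi\in G$ satisfy
\begin{equation}\label{eq:biorthogonal}
  \norm{f_\xi(x_\xi)}\ge1/3,\qquad f_\xi(x_\eta)=0\quad(\xi\ne\eta).
\end{equation}
If $D\subseteq T$ omits $f_{\xi_1},f_{\xi_2},\dots$ for distinct indices
$\xi_n$, then $(x_{\xi_n})$ is $q_D$-null and $q_T$-separated. Hence
$d(T)=\kappa$.

Let $S$ be equicontinuous; we may assume that $w(S)$ is uncountable. In
case (b), $G$ has an open subgroup $H$ which is $q_S$-separable. An
$\omega$-narrow open subgroup has this property. In a Schwartz group, the
definition applied to $V(S,1)$ gives a $q_S$-totally bounded neighborhood,
and we take the subgroup it generates. Now $\kappa=|G/H|\ge w(S)$. The
uncountable abelian group $G/H$ contains a direct sum of $\kappa$ nonzero
cyclic groups $\langle x_\xi+H\rangle$. Extending suitable characters of
this sum to $G/H$ gives \eqref{eq:biorthogonal} with all $f_\xi$ vanishing
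on $H$. Thus $T$ is equicontinuous and $d(T)\ge w(S)$.

In case (c), $w(S)$ is at most the density $\kappa$ of $G$. Rescale the
biorthogonal system so that its functionals have norm one and its diagonal
values are $1/2$. Reduction modulo $\Z$ gives \eqref{eq:biorthogonal}.
\end{proof}

\subsection{Sequences without convergent subsequences}

Under GCH, the preceding methods miss a single case, in which
$d(S)=\aleph_0$ for all $S$ and $\lambda(G)=\aleph_2$. We treat it here.
The first lemma adapts the independence arguments behind Rosenthal's
$\ell_1$ theorem \cite{Rosenthal} and Shapirovskii's theorem on maps onto
Tikhonov cubes \cite{Shapirovskii}. We write $B'\subseteq^*B$ if
$B'\setminus B$ is finite.

\begin{lemma}\label{lem:reaping}
Suppose that $d(T)=\aleph_0$ for all equicontinuous $T$. Let $S$ be
countably infinite and equicontinuous, and let $\varepsilon>0$. There is a
countable family $\mathcal B$ of infinite subsets of $S$ such that each
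$x\in G$ satisfies $q_{B-B}(x)\le\varepsilon$ for some $B\in\mathcal B$.
\end{lemma}

\begin{proof}
Suppose that there is no such family. For closed arcs $I,J\subseteq\T$,
say that $x$ \emph{$(I,J)$-splits} $B$ if both $\{f\in B:f(x)\in I\}$ and
$\{f\in B:f(x)\in J\}$ are infinite. Call $(I,J)$ \emph{persistent on $B$}
if, for every countable family of infinite subsets of $B$, one point
$(I,J)$-splits all its members. Persistence passes to infinite sets
$B'\subseteq^*B$.

Fix $k\in\N$ and an infinite $B\subseteq S$. Cover $\T$ by finitely many
closed arcs of length at most $\varepsilon/(4k)$. Let
$(I_1,J_1),\dots,(I_r,J_r)$ be the pairs of these arcs at distance at least
$\varepsilon/2$. We claim that one of these pairs is persistent on an
infinite subset of $B$. If not, put $\mathcal B_0=\{B\}$. Obtain
$\mathcal B_i$ by replacing each member of $\mathcal B_{i-1}$ with a
countable family of its infinite subsets witnessing that $(I_i,J_i)$ is
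not persistent on it. Given $x\in G$, we descend through these families to
a set $B'\in\mathcal B_r$ which $x$ does not $(I_i,J_i)$-split for any $i$.
Delete the finitely many $f\in B'$ for which $f(x)$ lies in an arc of the
cover that is hit by only finitely many members of $B'$. Any two remaining
values lie in arcs at distance less than $\varepsilon/2$, so they differ by
at most $\varepsilon$. The cofinite subsets of members of $\mathcal B_r$
would thus form a family as in the statement. This proves the claim.

Apply the claim successively for $k=1,2,\dots$ and diagonalize. We obtain
an infinite $B\subseteq S$ and pairs $(I^k,J^k)$, all persistent on $B$,
whose arcs have length at most $\varepsilon/(4k)$ and distance at least
$\varepsilon/2$. Well-order $\omega_1\times\N$ in type $\omega_1$ and
choose points $x_{\alpha,k}$ recursively, as follows. Consider the
countably many subsets of $B$ obtained by prescribing, for finitely many
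earlier indices $(\beta,l)$, which of $I^l$ and $J^l$ contains
$f(x_{\beta,l})$. These sets are infinite by induction, and we let
$x_{\alpha,k}$ be a point that $(I^k,J^k)$-splits all of them.

By compactness, there is $g\in\overline B$ with $g(x_{\beta,l})\in I^l$ for
all $(\beta,l)$. Likewise there are $g_{\alpha,k}\in\overline B$ with
$g_{\alpha,k}(x_{\alpha,k})\in J^k$ and $g_{\alpha,k}(x_{\beta,l})\in I^l$
for $(\beta,l)\ne(\alpha,k)$. The characters $g_{\alpha,k}-g$ are distinct
and form an equicontinuous set $T$. Given a countable $D\subseteq T$,
choose $\alpha$ such that no $g_{\alpha,k}-g$ belongs to $D$. Then
\[
  q_D(x_{\alpha,k})\le\frac{\varepsilon}{4k},\qquad
  q_T(x_{\alpha,k}-x_{\alpha,l})\ge\frac\varepsilon2-\frac\varepsilon4
  \quad(k\ne l).
\]
Hence $T\not\preceq D$. Thus $d(T)>\aleph_0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:large-quotient}
Suppose that $d(T)=\aleph_0$ for all equicontinuous $T$. Let $S$ be
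countably infinite and equicontinuous, and let $R\subseteq\widehat G$
satisfy $|R|>\cont$. There is an infinite $B\subseteq S$ such that $R$
meets more than $\cont$ cosets of $\Gamma(B)$.
\end{lemma}

\begin{proof}
Suppose not. In this proof $B$, $B'$ and $B_i$ denote infinite subsets of
$S$; there are $\cont$ such sets. Put $H(B,k)=V(B-B,k)\pol$. We first find
a subgroup $\Gamma_0\le\widehat G$ of size at most $\cont$ such that
\begin{align}
  R&\subseteq\Gamma_0+\bigcup_kH(B,k)&&\text{for all }B,
     \label{eq:cover}\\
  H(B',k)&\subseteq\Gamma_0+H(B,16k)
     &&\text{for all $k$ and all }B'\subseteq^*B.\label{eq:almost}
\end{align}
For $b\in B$ we have $\tau_B=\tau_{(B-B)\cup\{b\}}$, so
Lemma~\ref{lem:finite-join} gives
$\Gamma(B)=\langle b\rangle+\bigcup_kH(B,k)$. Thus \eqref{eq:cover}
requires at most $\cont$ generators for each $B$.

For \eqref{eq:almost}, let $F$ be the finite set $(B'\setminus B)-b$. Then
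$q_{B'-B'}\le q_{B-B}+2q_F$. Partition $V(B-B,16k)$ into finitely many
pieces of $q_F$-diameter at most $1/(64k)$. The difference of two points in
one piece belongs to
\[
  V(B'-B',4k)\subseteq V(H(B',k),4).
\]
By Lemma~\ref{lem:comparison}(a), finitely many translates of $H(B,16k)$
cover $H(B',k)$. Thus \eqref{eq:almost} requires finitely many generators
for each triple $(B',B,k)$, and $\Gamma_0$ exists.

Next we show that every $f\in R$ belongs to one of the $\cont$ sets
\[
  Q(B_0,k)=\bigcap_{B\subseteq B_0}\bigl(\Gamma_0+H(B,k)\bigr).
\]
Otherwise we could choose $B_1\supseteq B_2\supseteq\cdots$ with
$f\notin\Gamma_0+H(B_k,16k)$ for every $k$. Take $B'$ with
$B'\subseteq^*B_k$ for all $k$. By \eqref{eq:cover},
$f\in\Gamma_0+H(B',k)$ for some $k$, and \eqref{eq:almost} gives a
contradiction.

Finally, fix $B_0$ and $k$, and apply Lemma~\ref{lem:reaping} to $B_0$ and
$\varepsilon=1/(8k)$ to obtain $\mathcal B$. To each $f\in Q(B_0,k)$ assign
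a family $(z_B)_{B\in\mathcal B}$ in $\Gamma_0$ with $f-z_B\in H(B,k)$.
Suppose that $f$ and $f'$ receive the same family. Each $x\in G$ lies in
$V(B-B,2k)$ for some $B\in\mathcal B$, and then both $(f-z_B)(x)$ and
$(f'-z_B)(x)$ have norm at most $1/8$. So $f-f'$ maps $G$ into $\T_+$,
which forces $f=f'$. Therefore $|Q(B_0,k)|\le\cont^{\aleph_0}=\cont$. This
gives $|R|\le\cont$, a contradiction.
\end{proof}

We also need the known fact that a compact Hausdorff space of size less
than $2^{\aleph_1}$ is sequentially compact. Indeed, by the
\v{C}ech--Posp\'i\v{s}il theorem \cite[Problem 3.12.11]{Engelking}, the
compact set $L$ of cluster points of a sequence in such a space has a point
$z$ of countable character in $L$. Choose countably many closed
neighborhoods of $z$ whose intersection meets $L$ only in $z$. A
subsequence that eventually lies in each of them converges to $z$.

\begin{proposition}\label{prop:gap}
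Assume that $2^{\aleph_0}<2^{\aleph_1}$. If $\lambda(G)>\cont$, there is an
independent family of size $\cont^+$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:matrix}, we may assume that $d(T)=\aleph_0$ for
all equicontinuous $T$. Suppose first that every infinite equicontinuous
set contains an injective pointwise convergent sequence. By
Lemma~\ref{lem:invariants}(a) and Lemma~\ref{lem:counting}, applied with
$\rho=\kappa=\aleph_0$ and $\mu=\cont$, the sets of countable weight
represent more than $\cont$ classes. Proposition~\ref{prop:free} then gives
the required family.

Otherwise, some countably infinite equicontinuous set $B_1$ contains no
such sequence. Every infinite $B\subseteq B_1$ then has
$|\overline B|\ge2^{\aleph_1}>\cont$. Lemma~\ref{lem:large-quotient} yields
infinite sets $B_1\supseteq B_2\supseteq\cdots$ such that $\overline{B_n}$
meets more than $\cont$ cosets of $\Gamma(B_{n+1})$.

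Using its divisible hull, embed $\widehat G/\Gamma(B_{n+1})$ into a direct
sum of countable groups indexed by a set $I_n$. Take the sets $I_n$
pairwise disjoint. The \emph{support} of $f\in\widehat G$ is the countable
subset of $\bigcup_nI_n$ consisting of the nonzero coordinates of its
images in these sums. By recursion on $\alpha<\cont^+$, choose
$f^\alpha_n\in\overline{B_n}$ for $n\in\N$, and let $W_\alpha$ be the union
of their supports. We require the support of $f^\alpha_n$ to contain an
index
\[
  i^\alpha_n\in I_n\setminus\bigcup_{\beta<\alpha}W_\beta.
\]
This is possible because at most $\cont$ elements of the $n$th direct sum
are supported in $\bigcup_{\beta<\alpha}W_\beta$.

By the $\Delta$-system lemma for $\cont^+$ countable sets
\cite[Theorem II.1.6]{Kunen}, there is $M\subseteq\cont^+$ of size
$\cont^+$ such that the intersections $W_\alpha\cap W_\beta$, for distinct
$\alpha,\beta\in M$, are all equal. This common intersection lies in
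$W_{\min M}$. After removing $\min M$ from $M$, we therefore have
$i^\alpha_n\notin W_\beta$ for all distinct $\alpha,\beta\in M$ and all $n$.

The sets $S_\alpha=\{f^\alpha_n:n\in\N\}\subseteq\overline{B_1}$,
$\alpha\in M$, are equicontinuous. Suppose that $S_\alpha\preceq T$, where
$T$ is a finite union of the others. By Lemma~\ref{lem:comparison}(b),
$f^\alpha_n-f^\alpha_m\in\Gamma(T)$ for some $n<m$. The set
$T\setminus\overline{B_{n+1}}$ is finite, and
$f^\alpha_m\in\overline{B_{n+1}}\subseteq\Gamma(B_{n+1})$. Hence
Lemma~\ref{lem:finite-join} gives
\[
  f^\alpha_n\in\Gamma(B_{n+1})+\langle T\rangle.
\]
The coordinate $i^\alpha_n$ vanishes on the right-hand side but not on
$f^\alpha_n$. This contradiction shows that $(S_\alpha)_{\alpha\in M}$ is
independent.
\end{proof}

\subsection{Arbitrary groups}

\begin{proof}[Proof of Theorem~\ref{main:exact}]
Cases (b) and (c) follow from Proposition~\ref{prop:tame-classes} and
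Theorem~\ref{thm:tame}. Assume GCH and write $\lambda=\lambda(G)$. Then
$w(S)\le d(S)^+$ for every equicontinuous $S$. If the cardinals $d(S)$ have
no maximum, $G$ is therefore tame, and Theorem~\ref{thm:tame} applies.

Otherwise, let $\kappa$ be their maximum, so that
$\theta(G)\le\kappa^{++}$. If $\lambda\le\kappa^+$, use
Corollary~\ref{cor:density}. If $\lambda>\kappa^{++}$, use
Proposition~\ref{prop:free}. There remains the case $\lambda=\kappa^{++}$.
For $\kappa=\aleph_0$, Proposition~\ref{prop:gap} gives an independent
family of size $\lambda$. For $\kappa>\aleph_0$ we have
\[
  2^{\cont}\le\kappa^+=(\kappa^+)^\kappa<\lambda.
\]
By Lemma~\ref{lem:counting} with $\rho=\cont$ and $\mu=\kappa^+$, the sets
of weight at most $\cont$ represent $\lambda$ classes.
Proposition~\ref{prop:free} with $\theta=2^{\cont}$ again gives an
independent family of size $\lambda$. In every case
Lemma~\ref{lem:coding} completes the proof.
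\end{proof}

\section{Consequences for complete metrizable groups and products}
\label{sec:questions}

For tame groups, $\lambda(G)$ can be read off from the topology. Let
$\chi_\sigma(G)$ be the least size of a family $\mathcal S$ of
equicontinuous sets with $\tau=\sigma\vee\bigvee_{S\in\mathcal S}\tau_S$.

\begin{corollary}\label{cor:formula}
If $G$ is tame and non-precompact, then
\[
  \lambda(G)=\max\{\chi_\sigma(G),\theta(G)\}.
\]
If $G$ is also metrizable, then $\lambda(G)=\theta(G)$.
\end{corollary}

\begin{proof}
Clearly $\chi_\sigma(G)\le\lambda(G)$, and $\theta(G)\le\lambda(G)$ by
Theorem~\ref{thm:tame}. If $\mathcal S$ is as above, \eqref{eq:one-nbhd}
places every class below a finite union of members of $\mathcal S$.
Lemma~\ref{lem:invariants}(b) then gives the opposite inequality. For
metrizable $G$, the polars of a countable quasi-convex base show that
$\chi_\sigma(G)\le\aleph_0$.
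\end{proof}

Complete metrizable groups and nuclear groups are the subject of Question
6.8 of \cite{AD20}. For complete metrizable groups, the exact value of
$|\C(G)|$ was obtained in \cite[Theorem 6.1]{Huang} assuming separability.
The next corollary has no such assumption.

\begin{corollary}\label{cor:complete}
Let $G$ be a non-compact complete metrizable locally quasi-convex group.
\begin{enumerate}
\item[(a)] Under GCH, $|\C(G)|=\width\C(G)=2^{\lambda(G)}$.
\item[(b)] If $G$ is a Schwartz group, in particular if it is nuclear,
then $|\C(G)|=\width\C(G)=2^{\theta(G)}$.
\item[(c)] If $G$ is an infinite-dimensional weakly compactly generated
real Banach space of density $\kappa$, then
$|\C(G)|=\width\C(G)=2^{2^\kappa}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Being complete and non-compact, $G$ is non-precompact. It is a Mackey
group by \cite[Theorem 4.2]{CMT99}. Parts (a) and (b) now follow from
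Theorem~\ref{main:exact} and Corollary~\ref{cor:formula}. In (c), the space
has a Markushevich basis \cite{HMVZ}, which is a biorthogonal system of
size $\kappa$. The proof of Proposition~\ref{prop:tame-classes} shows that
$\theta(G)=2^\kappa$, and the same two results apply.
\end{proof}

Question 6.4 of \cite{AD20} concerns the equality
\[
  |\C(G_1\times G_2)|=\max\{|\C(G_1)|,|\C(G_2)|\}.
\]
It is proved in \cite[Section 5]{Huang} for locally compact groups and
left open for locally quasi-convex groups. Since $|\C(\Z)|\le2^{\cont}$,
Theorem~\ref{main:product} with $\kappa>2^{\cont}$ shows that it fails, even
when one factor is precompact and the other is $\Z$.

\section{Counterexamples}\label{sec:counterexamples}

\subsection{A non-separable Banach space with few compatible topologies}

\begin{proposition}\label{prop:kunen}
Under the continuum hypothesis there is a non-separable Banach space $X$
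with $\lambda(X)=\cont$. Hence $\Pow(\cont^+)$ does not order-embed into
$\C(X)$.
\end{proposition}

\begin{proof}
Under this hypothesis, Kunen constructed a scattered compact space $K$ of
size $\aleph_1$ such that $X=C(K)$ is non-separable and hereditarily
Lindel\"of in its weak topology; see \cite[Section 7]{Negrepontis}. The
dual $\ell_1(K)$ has size $\cont$, so the weak topology has a base of size
at most $\cont$. Every weakly open set is a countable union of basic sets.
There are thus at most $\cont$ weakly closed sets.

The characters of $X$ are its continuous linear functionals taken modulo
$\Z$. So each set $V(S,1)$ is weakly closed, and it determines $\tau_S$ by
\eqref{eq:one-nbhd}. This gives $\lambda(X)\le\cont$. The rest follows from
Theorem~\ref{thm:huang}, Lemma~\ref{lem:coding}(c), and the equality
$\C(X)=\I(X)$.
\end{proof}

Countably many translates of the unit ball do not cover $X$. Thus
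Theorem~\ref{main:embedding}(a) cannot be improved in ZFC for
$\kappa=\aleph_1$, and Corollary~\ref{cor:complete}(c) cannot be extended
in ZFC to all Banach spaces.

\subsection{A product of two Mackey groups}

The computation on $\Z$ in the next proof follows the method of
Au{\ss}enhofer and de la Barrera Mayoral \cite{AB12}. The equality
$|\C(E)|=1$ for $\kappa=\aleph_0$ appears in \cite[Proposition 6.2]{Huang}.

\begin{proof}[Proof of Theorem~\ref{main:product}]
Identify $\Z(2)$ with $\{0,1/2\}\subseteq\T$, let $e_\alpha$,
$\alpha<\kappa$, be the standard generators of $E$, and put
$G=E\times\Z$. Then $\widehat G=\widehat E\times\T$, where $\widehat E$
consists of the finitely supported members of
$\Hom(E,\T)=\Z(2)^\kappa$. We regard $\widehat E$ as a subgroup of
$\widehat G$. We first claim that
\begin{equation}\label{eq:finite}
  \text{if $\nu\in\C(G)$, every $\nu$-equicontinuous
  $R\subseteq\widehat E$ is finite.}
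\end{equation}
Let $K$ be the closed subgroup of $\Z(2)^\kappa$ generated by $R$. Its
members vanish on the $\nu$-zero-neighborhood $V(R,1)$, so
$K\subseteq\widehat E$ by compatibility. By Baire's theorem, one of the
closed sets $\{f\in K:|\operatorname{supp}f|\le n\}$ has nonempty interior
in $K$. Finitely many of its translates cover $K$, so the sizes of the
supports have a common bound $N$. Each coordinate that does not vanish on
$K$ is nonzero on a set of Haar measure $1/2$. Integration shows that there
are at most $2N$ such coordinates, which proves \eqref{eq:finite}. The same
argument applies to any $\nu\in\C(E)$. All polars of its zero-neighborhoods
are then finite, so $\nu$ is the Bohr topology. Thus $|\C(E)|=1$.

For the upper bound, fix $\nu\in\C(G)$ and let $\pi:\widehat G\to\T$ be
evaluation at $(0,1)$. For $\nu$-equicontinuous sets $S$ and $S'$, the set
$F=(S-S')\cap\ker\pi$ is finite by \eqref{eq:finite}. Taking $S'=S$ shows
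that $\pi$ is finite-to-one on $S$, so $|S|\le\cont$. If $\pi(S)=\pi(S')$,
then $S\subseteq S'+F$ and $S'\subseteq S-F$, so the two sets are
equivalent. Every class has a compact representative, and $\T$ has $\cont$
compact subsets. Therefore $\lambda(G,\nu)\le\cont$. In particular, $\nu$
is determined by at most $\cont$ subsets of $\widehat G$ of size at most
$\cont$, whence $|\C(G)|\le\kappa^{\cont}$. A copy of $\Pow(\cont^+)$ in
$\C(G)$ would lie in $\I(G,\nu)$ for its top element $\nu$, which
Lemma~\ref{lem:coding}(c) excludes.

For the lower bound, put $N_n=2^{n^2}$ for $n\ge0$ and
$b_n=N_n/N_{n-1}=2^{2n-1}$ for $n\ge1$. Given an injection
$s:\N\to\kappa$, define
\[
  f^s_n(x,k)=x_{s(n)}+k/N_n\in\T,\qquad
  S=\{f^s_n:n\in\N\},\qquad \nu_s=\sigma_S.
\]
We show that $\nu_s\in\C(G)$. By Lemma~\ref{lem:finite-join}, it suffices
to prove that $\Gamma(S)\subseteq\widehat G$. Write $\chi\in\Gamma(S)$ as
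$\chi(x,k)=\phi(x)+kt$, with $\phi\in\Hom(E,\T)$ and $t\in\T$. Choose
$\varepsilon>0$ such that $\chi$ maps $\{q_S\le2\varepsilon\}$ into $\T_+$,
and let $t_n\in(-1/2,1/2]$ represent $N_{n-1}t$.

Let $(j_n)$ be a finitely supported sequence of integers with
$|j_n|\le\varepsilon b_n$, and put $k=\sum_nj_nN_{n-1}$. For every $m$,
\[
  \norm{f^s_m(0,k)}\le\sum_{n\le m}\varepsilon N_n/N_m\le2\varepsilon.
\]
Hence $\sum_nj_nt_n$ is within $1/4$ of an integer. In particular,
$|t_n|\le1/4$ whenever $\varepsilon b_n\ge1$. Give each $j_n$ the sign of
$t_n$, and increase the $|j_n|$ from zero one unit at a time. The real
number $\sum_nj_nt_n$ grows in steps of at most $1/4$ and avoids
$(1/4,3/4)$. Thus
\[
  \sum_n\lfloor\varepsilon b_n\rfloor\,|t_n|\le1/4,
\]
and so $b_nt_n\to0$. Since $t_{n+1}\equiv b_nt_n\pmod 1$, we have
$t_{n+1}=b_nt_n$ for large $n$. As $t_n\to0$, this forces $t_n=0$ for large
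$n$. Consequently $(N_n/2)t=(b_n/2)N_{n-1}t=0$ for large $n$.

Now consider $u_n=(e_{s(n)},N_n/2)$. We have $f^s_m(u_n)=0$ for $m\le n$,
and $\norm{f^s_m(u_n)}\le1/(2b_{n+1})$ for $m>n$. Thus $(u_n)$ is
$q_S$-null, and $\chi(u_n)\to0$. For large $n$ we have
$\chi(u_n)=\phi(e_{s(n)})\in\{0,1/2\}$, so $\phi(e_{s(n)})=0$ eventually.
If $\alpha\notin s(\N)$, then $q_S(e_\alpha,0)=0$, so $\phi(e_\alpha)=0$.
Hence $\phi\in\widehat E$ and $\chi\in\widehat G$, as required.

Choose $\kappa$ injections with pairwise disjoint ranges. For two of them,
$s$ and $s'$, the set $\{f^s_n-f^{s'}_n:n\in\N\}$ is an infinite subset of
$\widehat E$ which is equicontinuous for $\nu_s\vee\nu_{s'}$. By
\eqref{eq:finite}, $\nu_s$ and $\nu_{s'}$ have no common upper bound in
$\C(G)$. These topologies therefore form an antichain of size $\kappa$, and
$\C(G)$ has no greatest element.
\end{proof}

\begin{remark}
Every infinite cardinal $\kappa$ with $\kappa^{\cont}=\kappa$ is thus the
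cardinality and the width of $\C(G)$ for a nuclear group $G$. Such a
cardinal need not be a power of two: take a strong limit cardinal of
cofinality greater than $\cont$. Moreover, $E$ and $\Z$ are Mackey groups,
while their product admits no finest compatible locally quasi-convex
topology. The first groups without such a topology were found in
\cite{Aus18,Gab18}. A criterion for the product of two Mackey groups to be
a Mackey group is given in \cite{Gab22}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aus18}
L.~Au{\ss}enhofer, On the non-existence of the Mackey topology for locally
quasi-convex groups, Forum Math. 30 (2018) 1119--1127.

\bibitem{AB12}
L.~Au{\ss}enhofer, D.~de la Barrera Mayoral, Linear topologies on $\Z$ are
not Mackey topologies, J. Pure Appl. Algebra 216 (2012) 1340--1347.

\bibitem{ACDT07}
L.~Au{\ss}enhofer, M.J.~Chasco, X.~Dom\'inguez, V.~Tarieladze, On Schwartz
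groups, Studia Math. 181 (2007) 199--210.

\bibitem{AD20}
L.~Au{\ss}enhofer, D.~Dikranjan, Locally quasi-convex compatible topologies
on locally compact abelian groups, Math. Z. 296 (2020) 325--351.

\bibitem{ADMP15}
L.~Au{\ss}enhofer, D.~Dikranjan, E.~Mart\'in-Peinador, Locally quasi-convex
compatible topologies on a topological group, Axioms 4 (2015) 436--458.

\bibitem{CMT99}
M.J.~Chasco, E.~Mart\'in-Peinador, V.~Tarieladze, On Mackey topology for
groups, Studia Math. 132 (1999) 257--284.

\bibitem{Engelking}
R.~Engelking, General Topology, Heldermann, Berlin, 1989.

\bibitem{Gab18}
S.~Gabriyelyan, A locally quasi-convex abelian group without a Mackey group
topology, Proc. Amer. Math. Soc. 146 (2018) 3627--3632.

\bibitem{Gab22}
S.~Gabriyelyan, Compatible group topologies on a locally quasi-convex
abelian group and the Mackey group problem, arXiv:2204.04389.

\bibitem{GJMMP}
A.S.~Granero, M.~Jim\'enez Sevilla, A.~Montesinos, J.P.~Moreno, A.~Plichko,
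On the Kunen--Shelah properties in Banach spaces, Studia Math. 157 (2003)
97--120.

\bibitem{HMVZ}
P.~H\'ajek, V.~Montesinos Santaluc\'ia, J.~Vanderwerff, V.~Zizler,
Biorthogonal Systems in Banach Spaces, Springer, New York, 2008.

\bibitem{Hajnal}
A.~Hajnal, Proof of a conjecture of S.~Ruziewicz, Fund. Math. 50 (1961)
123--128.

\bibitem{Huang}
Z.~Huang, The size of the poset of compatible locally quasi-convex
topologies on locally compact abelian groups, arXiv:2610.12116.

\bibitem{Jech}
T.~Jech, Set Theory, third ed., Springer, Berlin, 2003.

\bibitem{Kunen}
K.~Kunen, Set Theory: An Introduction to Independence Proofs,
North-Holland, Amsterdam, 1980.

\bibitem{Lamper}
M.~Lamper, Complements in the lattice of all topologies of topological
groups, Arch. Math. (Brno) 10 (1974) 221--230.

\bibitem{Negrepontis}
S.~Negrepontis, Banach spaces and topology, in: Handbook of Set-Theoretic
Topology, North-Holland, Amsterdam, 1984, pp.~1045--1142.

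\bibitem{Rosenthal}
H.P.~Rosenthal, A characterization of Banach spaces containing $\ell^1$,
Proc. Natl. Acad. Sci. USA 71 (1974) 2411--2413.

\bibitem{Shapirovskii}
B.E.~Shapirovskii, Maps onto Tikhonov cubes, Russian Math. Surveys 35 (3)
(1980) 145--156.

\end{thebibliography}

\end{document}
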